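\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Sol}{\mathsf{Sol}}

\title{A short proof for independent set of rectangles with shrinking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pilipczuk, van Leeuwen, and Wiese proved that \textsc{Maximum Weight Independent Set of Rectangles} has an EPTAS and an exact FPT algorithm if the chosen rectangles need to be disjoint only after being shrunk by a factor $1-\delta$. We give a short, self-contained proof of both theorems. Give the odd multiples of $2^i$ rank $i$, and cut the plane only at coordinates whose rank lies in one residue class. Every rectangle objects to just $\Oh(\log(2/\delta))$ ranks, so a good class exists by averaging. This one observation replaces the separation of rectangles into size levels and the randomly shifted grid hierarchy. What remains is a single recurrence over bounding boxes, with no levels and no rounding.
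\end{abstract}

\section{Introduction}

In \textsc{Maximum Weight Independent Set of Rectangles} (\textsc{MWISR}), one selects pairwise disjoint members of a given family of weighted axis-parallel rectangles so as to maximize their total weight. The problem has a quasi-polynomial approximation scheme~\cite{AW} and a polynomial-time $\Oh(\log\log n)$-approximation~\cite{CW}. For unit weights, Mitchell~\cite{Mitchell} obtained a constant ratio, later improved to $2+\eps$~\cite{Galvez,GRR}. On the negative side, finding $k$ disjoint unit squares is $\mathsf{W}[1]$-hard~\cite{Marx}. So neither an algorithm with running time $f(k)\cdot n^{\Oh(1)}$ nor an efficient approximation scheme (EPTAS) is to be expected, although parameterized approximation is possible~\cite{GKW,CPW}.

\paragraph*{Shrinking model.}
Adamaszek, Chalermsook, and Wiese~\cite{ACW} proposed to let the algorithm scale each rectangle down by a factor $1-\delta$, while the optimum it competes with uses the original rectangles. They gave a PTAS in this model. Pilipczuk, van Leeuwen, and Wiese~\cite{PLW} simplified it and strengthened it to an EPTAS and an FPT algorithm. Theirs is the simplest proof of these two results that we know of.

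That proof prepares the instance in three steps. A first shifting argument deletes rectangles so that the remaining widths and heights fall into well-separated levels. A second one places a hierarchy of grids at a random offset and deletes the rectangles hit by lines of too high a level. Then every surviving rectangle is snapped to the grids of its two levels. A dynamic program, indexed by pairs of levels and grid offsets, solves the resulting instance.

\paragraph*{Our results.}
We reprove both theorems in full generality, with one averaging argument in place of the three steps.

A grid causes trouble for a rectangle when it is coarse compared to the rectangle and still cuts it. In a nested hierarchy, a tiny rectangle lying on a coarse line is cut by the grids of all finer scales as well, so it can be in trouble at arbitrarily many scales. This is why the hierarchy has to be shifted. We use grids that are \emph{disjoint} instead of nested: the grid of rank $i$ consists of the odd multiples of $2^i$. An interval of length at most $2^h$ then meets at most one of the grids of rank $h$ or more. Hence every rectangle, wherever it lies, is in trouble at only $\Oh(\log(2/\delta))$ ranks. Keeping every $m$th rank, for a suitable $m$, therefore spares most of an optimum solution.

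It turns out that the dynamic program needs no nesting. Given any box, it draws in each direction the coarsest kept grid that cuts the box, and this grid has at most $2^m$ lines inside the box. The subproblems can thus be taken to be bounding boxes of shrunk input rectangles, of which there are at most $n^4$. No rectangle is assigned a level or rounded.

Several ingredients come from earlier work. The geometric observation behind Lemma~\ref{lem:split}, that a grid cell cannot be shared by a horizontal and a vertical rectangle, is taken from~\cite{ACW,PLW}, as is the resulting partition into boxes. Recursive partitioning over all regions of a simple shape goes back at least to~\cite{AW}. Averaging over residues is the shifting technique~\cite{Baker,HM}; see~\cite{Chan,EJS} for versions with many scales. The ranks form the classical ruler sequence, familiar from conflict-free coloring with respect to intervals~\cite{Smorodinsky}. Our contribution is to see that these ranks make the preparation of the instance, and the level structure of the dynamic program, unnecessary. The proof uses no outside result. We do not revisit the separate kernelization results of~\cite{PLW} for squares.

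\paragraph*{Organization.}
Section~\ref{sec:prelims} fixes notation, Section~\ref{sec:main} states and proves the two theorems, and Section~\ref{sec:conc} closes with open questions.

\section{Preliminaries}\label{sec:prelims}

A \emph{box} is a product $K=X_K\times Y_K$ of two bounded, nonempty, open intervals. The length of an interval $X$ is $|X|$. As in~\cite{PLW}, the input is a family $\Rr$ of $n$ boxes with integer coordinates, called \emph{rectangles}, and $N$ is its size in bits. Each rectangle $R$ has a weight $w(R)\geq 0$, and $w(\Ss)$ is the total weight of a subfamily $\Ss$. Our algorithms only add and compare weights.

For $0<\delta<1$, the \emph{core} $R^{-\delta}$ of $R$ is the box obtained by removing a margin of length $\delta|X_R|/2$ from each end of $X_R$, and a margin of length $\delta|Y_R|/2$ from each end of $Y_R$. We write $\Ss^{-\delta}$ for the family of cores of the members of $\Ss$.

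A family is \emph{independent} if its members are pairwise disjoint. By $\OPT_k(\Aa)$ we denote the largest weight of an independent subfamily of $\Aa$ with at most $k$ members, and by $\OPT(\Aa)$ the same without a bound on the size. Both refer to the unshrunk rectangles.

\section{Main results}\label{sec:main}

The following are Theorems~1 and~2 of~\cite{PLW}. There they are stated for randomized algorithms, with an unspecified computable dependence on the parameters.

\begin{theorem}[FPT algorithm]\label{thm:fpt}
Given $\Rr$, an integer $k\geq 1$, and $\delta\in(0,1)$, one can deterministically compute, in time $(2/\delta)^{\Oh(k^2)}\cdot(nN)^{\Oh(1)}$, a subfamily $\Ss\subseteq\Rr$ with $|\Ss|\leq k$ such that $\Ss^{-\delta}$ is independent and $w(\Ss)\geq\OPT_k(\Rr)$.
\end{theorem}

\begin{theorem}[EPTAS]\label{thm:eptas}
Given $\Rr$ and $\eps,\delta\in(0,1)$, one can deterministically compute, in time $2^{(2/\delta)^{\Oh(1/\eps)}}\cdot(nN)^{\Oh(1)}$, a subfamily $\Ss\subseteq\Rr$ such that $\Ss^{-\delta}$ is independent and $w(\Ss)\geq(1-\eps)\OPT(\Rr)$.
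\end{theorem}

Decreasing $\delta$ enlarges the cores, so we may round $\delta$ down and assume that $\delta=2^{-d}$ for an integer $d\geq 1$. We put $q=2d+6$ and fix an integer $m>q$. The two theorems will use different values of $m$.

\subsection{Sparsifying the family}

For $i\in\mathbb{Z}$, a \emph{mark of rank $i$} is an odd multiple of $2^i$. For example, the numbers $1,2,\ldots,8$ have ranks $0,1,0,2,0,1,0,3$. No number has two ranks. The marks of rank $i$ are spaced $2^{i+1}$ apart, so
\begin{equation}\label{eq:gap}
\text{an open interval with no mark of rank $i$ has length at most $2^{i+1}$.}
\end{equation}

\begin{definition}
A rank $i$ is \emph{bad} for an open interval $X$ if $X$ contains a mark of rank $i$ and $2^{i+1}>\delta|X|/2$. It is bad for a rectangle $R$ if it is bad for $X_R$ or for $Y_R$. For $c\in\{0,\ldots,m-1\}$, the family $\Rr_c$ consists of those $R\in\Rr$ that have no bad rank congruent to $c$ modulo $m$.
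\end{definition}

\begin{lemma}\label{lem:bad}
Every rectangle has at most $q$ bad ranks. Hence it is missing from at most $q$ of the families $\Rr_0,\ldots,\Rr_{m-1}$.
\end{lemma}
\begin{proof}
Let $X$ be one of its two projections, and let $h$ be the integer with $2^{h-1}<|X|\leq 2^h$. Marks of rank at least $h$ are multiples of $2^h$, so $X$ contains at most one such mark. This accounts for at most one bad rank. Any other bad rank $i$ satisfies $i\leq h-1$ and $2^{i+1}>\delta|X|/2>2^{h-d-2}$, so it is one of the $d+2$ integers $h-d-2,\ldots,h-1$. Thus each projection has at most $d+3$ bad ranks.
\end{proof}

\subsection{Splitting a box}

Fix a residue $c$. For a bounded nonempty open interval $X$, let $i(X)$ be the largest integer $i\equiv c\pmod m$ such that $X$ contains a mark of rank $i$. It exists, because $X$ contains marks of all sufficiently small ranks by~\eqref{eq:gap}, and marks of rank $i$ have absolute value at least $2^i$. Removing the marks of rank $i(X)$ from $X$ leaves at least two open intervals, the \emph{pieces} of $X$. Since $X$ has no mark of rank $i(X)+m$, we get $|X|\leq 2^m\cdot 2^{i(X)+1}$ from~\eqref{eq:gap}. So at most $2^m$ marks are removed.

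The \emph{columns} of a box $K$ are the pieces of $X_K$, and its \emph{rows} are the pieces of $Y_K$. A \emph{cell} is the product of a column and a row. A \emph{block} of $K$ is a box contained in $K$ whose $x$-coordinates are endpoints of columns and whose $y$-coordinates are endpoints of rows. It is \emph{proper} if it differs from $K$. The number of blocks of $K$ is at most
\[
b=(2^m+2)^4 .
\]

\begin{lemma}\label{lem:split}
Let $\Ss\subseteq\Rr_c$ be an independent family of at least two rectangles whose cores lie in a box $K$. Then $K$ has pairwise disjoint proper blocks such that the core of each member of $\Ss$ lies in one of them.
\end{lemma}
\begin{proof}
Say that $R\in\Ss$ \emph{visits} a cell if its core meets that cell. The cells visited by $R$ are the cells of a block that contains its core. Call $R$ \emph{wide} if this block spans at least two columns, and \emph{tall} if it spans at least two rows. Suppose that $R$ visits the cell $X\times Y$. We claim that
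\begin{equation}\label{eq:span}
X\subseteq X_R\ \text{ if $R$ is wide,}\qquad\text{and}\qquad Y\subseteq Y_R\ \text{ if $R$ is tall.}
\end{equation}
Indeed, if $R$ is wide, then $X_R$ contains a mark of rank $i=i(X_K)$. This rank is not bad for $R$, as $R\in\Rr_c$. Together with~\eqref{eq:gap}, this gives $|X|\leq 2^{i+1}\leq\delta|X_R|/2$. So $X$ meets the projection of the core and is no longer than a margin, whence $X\subseteq X_R$. The tall case is symmetric.

Form a graph on the cells by joining two cells that share a side whenever some member of $\Ss$ visits both. The cells visited by one rectangle lie in one connected component. It therefore suffices to show that every component is the set of cells of a proper block.

If the edges of a component are all horizontal or all vertical (in particular, if it has none), then it is a run of consecutive cells in one row or one column. Such a run forms a block, which is proper because $K$ has at least two rows and two columns.

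Otherwise, by connectivity, some cell $X\times Y$ of the component is incident with both a horizontal and a vertical edge. This cell is visited by a wide rectangle $R$ and by a tall rectangle $R'$. By~\eqref{eq:span}, $X_R$ contains $X$, which meets $X_{R'}$, and $Y_{R'}$ contains $Y$, which meets $Y_R$. So $R$ and $R'$ intersect, and independence forces $R=R'$. Now $R$ is both wide and tall, so by~\eqref{eq:span} it contains every cell it visits, and no other member of $\Ss$ visits these cells. Hence they make up the whole component. They form a block, which is proper because $\Ss$ has another member.
\end{proof}

\subsection{Dynamic programming}

\begin{lemma}\label{lem:dp}
Given $c$ and $k\geq 1$, one can compute, in time $\min\{2^b,(b+1)^k\}\cdot(nNm)^{\Oh(1)}$, a family of at most $k$ rectangles that has pairwise disjoint cores and weight at least $\OPT_k(\Rr_c)$.
\end{lemma}
\begin{proof}
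We may assume that $\Rr_c\neq\emptyset$ and $k\leq n$. For a box $K$, let $\Rr_c[K]$ consist of the members of $\Rr_c$ whose cores lie in $K$. A \emph{subproblem} is a nonempty family of this form; $\Rr_c$ itself is one. For a subproblem $\Aa$, let $K_\Aa$ be the smallest box containing the cores of its members. Then $\Aa=\Rr_c[K_\Aa]$, and each of the four coordinates of $K_\Aa$ comes from a core, so there are at most $n^4$ subproblems. By the minimality of $K_\Aa$, we have $\Rr_c[B]\subsetneq\Aa$ for every proper block $B$ of $K_\Aa$.

We process the subproblems in order of increasing cardinality. For $1\leq j\leq k$, let $\Sol(\Aa,j)$ be a heaviest one among the following candidates:
\begin{itemize}
\item the singletons $\{R\}$ with $R\in\Aa$;
\item the unions $\Sol(\Rr_c[B_1],j_1)\cup\dots\cup\Sol(\Rr_c[B_r],j_r)$, where $B_1,\ldots,B_r$ are pairwise disjoint proper blocks of $K_\Aa$ with each $\Rr_c[B_s]$ nonempty, and $j_1,\ldots,j_r$ are positive integers with sum at most $j$.
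\end{itemize}
The output is $\Sol(\Rr_c,k)$. By induction, $\Sol(\Aa,j)$ consists of at most $j$ members of $\Aa$ with pairwise disjoint cores.

We show, also by induction on $|\Aa|$, that $w(\Sol(\Aa,j))\geq\OPT_j(\Aa)$. Let $\Ss\subseteq\Aa$ be independent with $|\Ss|\leq j$. If $|\Ss|\leq 1$, then some singleton candidate weighs at least $w(\Ss)$. Otherwise, apply Lemma~\ref{lem:split} to $\Ss$ and $K_\Aa$, and let $B_1,\ldots,B_r$ be those of the resulting blocks that contain the core of a member of $\Ss$. The families $\Ss_s=\Ss\cap\Rr_c[B_s]$ partition $\Ss$. By induction, the candidate given by these blocks and $j_s=|\Ss_s|$ weighs at least $\sum_s w(\Ss_s)=w(\Ss)$.

It remains to bound the time. A projection $X$ of $K_\Aa$ lies in $(-2^N,2^N)$ and has length at least $1/2$, so $-m-2\leq i(X)<N$. Thus $i(X)$ is found by a direct search, as are the bad ranks that define $\Rr_c$, and all coordinates have $\Oh(N+m)$ bits. For each subproblem we try at most $\min\{2^b,(b+1)^k\}$ sets of at most $k$ blocks. For each set, the best $j_1,\ldots,j_r$ are found in polynomial time as in \textsc{Knapsack}: add the blocks one at a time, and keep a heaviest union for each value of $j_1+\dots+j_s$ up to $k$.
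\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eptas}]
Take $m=\lceil q/\eps\rceil$. Run the algorithm of Lemma~\ref{lem:dp} with $k=n$ for each of the $m$ residues, and return the heaviest result. Let $\Ss^*$ be an independent family of weight $\OPT(\Rr)$. By Lemma~\ref{lem:bad},
\[
\sum_{c=0}^{m-1}w(\Ss^*\setminus\Rr_c)\leq q\cdot w(\Ss^*)\leq \eps m\cdot w(\Ss^*).
\]
So some $c$ satisfies $\OPT(\Rr_c)\geq w(\Ss^*\cap\Rr_c)\geq(1-\eps)\OPT(\Rr)$. The running time follows from $b=2^{\Oh(m)}=(2/\delta)^{\Oh(1/\eps)}$.
\end{proof}

\subsection{Parameterized setting}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Take $m=qk+1$. Again run the algorithm of Lemma~\ref{lem:dp} for each residue, now with the given $k$, and return the heaviest result. Let $\Ss^*$ be an independent family of at most $k$ rectangles with weight $\OPT_k(\Rr)$. By Lemma~\ref{lem:bad}, its members together have at most $qk<m$ bad ranks. So $\Ss^*\subseteq\Rr_c$ for some $c$, and then $\OPT_k(\Rr_c)=\OPT_k(\Rr)$. The running time follows from $(b+1)^k=2^{\Oh(mk)}=(2/\delta)^{\Oh(k^2)}$.
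\end{proof}

\section{Conclusions}\label{sec:conc}

Both theorems rest on two facts: a rectangle has few bad ranks, and a grid whose ranks are bad for no member of an independent set splits the cores of that set among smaller boxes. The running time of the EPTAS is still doubly exponential in $1/\eps$, as in~\cite{PLW}, and it would be interesting to make it singly exponential. Our argument also leaves open the question from~\cite{PLW} of whether time $2^{o(k)}\cdot(nN)^{\Oh(1)}$ is achievable for every fixed $\delta$.

\end{document}
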